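\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ind}{in}
\DeclareMathOperator{\outd}{out}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\dd}{dd}

\begin{document}

\title{Newton's inequalities for $\gamma$-vectors of flow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shifted reduced forms in the subdivision algebra are $h^*$-polynomials of flow polytopes. When the polytope is Gorenstein, its $h^*$-polynomial is encoded by a $\gamma$-vector, which is known to be nonnegative. We prove that the $\gamma$-vector of every Gorenstein unit flow polytope is log-concave. More precisely, if the $h^*$-polynomial has degree $M$, then
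$\gamma_k^2\geq(1+\frac1k)(1+\frac{2}{M-2k})\gamma_{k-1}\gamma_{k+1}$.
For even $M$ these are Newton's inequalities, and they are sharp. We obtain the same inequalities for the reduced form of $\prod(2x_{ij}+\beta)$ over the edges of an arbitrary graph, and for Stembridge's peak polynomials of naturally labeled strongly planar posets. All three results follow from one theorem on integer flows, which we prove by an elementary doubling argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once a sequence is known to be nonnegative, the next question is what shape it has. M\'esz\'aros \cite{M1,M2} explained the nonnegativity of Kirillov's shifted reduced forms in the subdivision algebra by identifying them with $h$-polynomials of triangulations of flow polytopes. Kirillov \cite{Kir} expected much more for the complete graph, namely that all roots are real. Real-rootedness has been proved for special families, such as zigzag posets \cite{A1}, generalized snake posets \cite{BJ} and a variation of the Morris constant term \cite{LZ}, but it fails for flow polytopes in general \cite{A2}. It is therefore natural to ask which of its consequences survive. For instance, Alexandersson and Jal \cite{AJ} proved that the descent polynomials of naturally labeled posets of width two are ultra log-concave.

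A palindromic polynomial of degree $M$ can be written as $\sum_k\gamma_kq^k(1+q)^{M-2k}$. If its roots are real and negative, then the $\gamma_k$ are nonnegative and satisfy Newton's inequalities. Their nonnegativity for flag spheres is Gal's conjecture \cite{Gal}. Building on Choi's recent proof of that conjecture, Liu and Tang \cite{LT} proved nonnegativity for all Gorenstein polytopes with a unimodular flag triangulation. By \cite{DKK} these include the Gorenstein flow polytopes.

Log-concavity of the $\gamma$-vector has no such general explanation. It implies log-concavity of the $h$-vector \cite{FPV}, and hence of the $f$-vector \cite{Bre}. So it fails for some flag spheres by \cite[Theorem 7.4]{FFP}, and for some Gorenstein polytopes with the integer decomposition property by \cite[Theorem 1.4]{Fer}.

We show that \textbf{the $\gamma$-vector of every Gorenstein unit flow polytope is log-concave}, in the strong form
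\begin{equation}\label{newton}
\gamma_k^2\ \geq\ \Big(1+\frac1k\Big)\Big(1+\frac{2}{M-2k}\Big)\gamma_{k-1}\gamma_{k+1},
\qquad 1\leq k\leq \frac M2-1;
\end{equation}
see Theorem \ref{main}. For even $M$ these are exactly the inequalities that Newton's theorem would give if the roots were real, and the constant cannot be improved. We also prove \eqref{newton} for the \textbf{reduced forms of centered monomials} of all graphs, see Theorem \ref{centered}, and for the \textbf{peak polynomials of strongly planar posets}, see Theorem \ref{peaks}. Our results concern coefficients only. They do not settle Kirillov's prediction for the complete graph, and the results on posets need planarity.

The proofs have two steps. The first is a change of variables, which Liu and Zhang \cite{LZ} used for their particular constant term. It expresses $\gamma_k$ as a number of integer flows with $k$ sources and $k$ sinks, subject to an exclusion rule between sources and sinks. Without that rule, such numbers are log-concave in root directions by \cite{HMMS}, and along all lines by the work of Leake and Mohammadi Yekta \cite{LM} on totally unimodular systems. The rule destroys total unimodularity.

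The second step replaces unimodularity by an exchange along alternating paths, as in the theory of matchings \cite{Kra}. We then run an induction that compares a set of flows with its own square, in the spirit of Lieb's doubling argument \cite{Lieb}. The main point is that this induction can carry a weight, which produces the sharp constant in \eqref{newton}.

Section \ref{sec:def} fixes notation and states the change of variables. Section \ref{sec:pairs} introduces paired graphs and proves the exchange property, and Section \ref{sec:double} proves Newton's inequalities for them. These two sections use no polytopes. Sections \ref{sec:gor}, \ref{sec:alg} and \ref{sec:peak} treat flow polytopes, reduced forms and posets, respectively. The change of variables is verified in Section \ref{sec:app}.

\section{Definitions and preliminaries}\label{sec:def}

\subsection{Flow polytopes and their $\gamma$-vectors}
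All graphs are finite and may have multiple edges.

\begin{definition}
A \textbf{network} $H$ is a directed graph on vertices $s<1<\dots<n<t$, with at least one edge, in which every edge $(i,j)$ has $i<j$. We require that each \textbf{inner} vertex $v\in[n]$ have indegree $\ind(v)\geq1$ and outdegree $\outd(v)\geq 1$. The network is \textbf{balanced} if $\ind(v)=\outd(v)$ for all $v\in[n]$. We write $H^\circ$ for the subgraph induced on $[n]$.

A \textbf{flow} is a function $E(H)\to\R_{\geq0}$ that is conserved at the inner vertices. Its \textbf{value} is the total amount leaving $s$. The \textbf{flow polytope} $\F_H$ consists of the flows of value $1$.
\end{definition}

The polytope $\F_H$ is a lattice polytope of dimension $|E(H)|-n-1$. Its $h^*$-polynomial is
\[
h^*_H(q)=(1-q)^{|E(H)|-n}\sum_f q^{\mathrm{value}(f)},
\]
where the sum is over integer flows. It equals the $h$-polynomial of any unimodular triangulation of $\F_H$.

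A lattice polytope is \textbf{Gorenstein} if the cone over it contains a lattice point at lattice distance one from every facet. Equivalently, its $h^*$-polynomial is palindromic \cite{Sta1}. If that polynomial has degree $M$, the \textbf{$\gamma$-vector} is defined by $h^*(q)=\sum_k\gamma_kq^k(1+q)^{M-2k}$.

\begin{definition}
A sequence $(\gamma_0,\dots,\gamma_{\lfloor M/2\rfloor})$ of nonnegative reals is \textbf{$M$-Newton} if it has no internal zeros and satisfies \eqref{newton}.
\end{definition}

Such a sequence is log-concave and unimodal. For even $M$, inequality \eqref{newton} says that $\gamma_k/\binom{M/2}{k}$ is log-concave. For odd $M$ it is slightly weaker than Newton's inequality in degree $\lfloor M/2\rfloor$.

\subsection{The subdivision algebra}
The \textbf{subdivision algebra} is the commutative $\Z[\beta]$-algebra with generators $x_{ij}$, $1\leq i<j\leq n$, and relations
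\begin{equation}\label{rel}
x_{ij}x_{jk}=x_{ik}(x_{ij}+x_{jk}+\beta),\qquad i<j<k.
\end{equation}
A \textbf{reduced form} of a polynomial is obtained by replacing the left side of \eqref{rel} with the right side until no term is divisible by any $x_{ij}x_{jk}$.

Let $G$ be a loopless graph on $[n]$, with each edge directed towards its larger end. We write $Q_G(\beta)$ for a reduced form of $\prod_{(i,j)\in E(G)}x_{ij}$ evaluated at $x_{ij}=1$. Let $\widetilde G$ be the network obtained by adding the edges $(s,v)$ and $(v,t)$ for all $v\in [n]$. M\'esz\'aros \cite{M1,M2} proved that
\begin{equation}\label{mes}
Q_G(q-1)=h^*_{\widetilde G}(q).
\end{equation}

\subsection{A constant term formula}
For an acyclic directed graph $D$, put
\[
K_D(w)=\prod_{(i,j)\in E(D)}\frac1{1-w_j/w_i},
\]
with each factor expanded as a geometric series. We write $\CT$ for the constant term.

Let $H$ be a network and fix $0<q<1$. We use variables $z_1,\dots,z_n$ together with the constants $z_s=1$ and $z_t=q$. Then $\CT K_H(z)=\sum_fq^{\mathrm{value}(f)}$. Inserting a factor $z_j/z_i$ for an edge $(i,j)$ restricts this sum to the flows that are positive on that edge.

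\begin{proposition}\label{ct}
Let $F$ be a Laurent polynomial in $z_1,\dots,z_n$. Substitute $z_v=q(1+w_v)/(1+qw_v)$, and suppose that
\[
\Phi(w)=F(z)\prod_{v=1}^n(1+w_v^{-1})^{\outd(v)-1}(1+qw_v)^{\ind(v)-1}
\]
is a Laurent polynomial in $w_1,\dots,w_n$. Then
\[
(1-q)^{|E(H)|-n}\,\CT_z\big(F(z)K_H(z)\big)=\CT_w\big(\Phi(w)K_{H^\circ}(w)\big).
\]
For $F=1$ the left side is $h^*_H(q)$.
\end{proposition}

This extends \cite[Section 2]{LZ} to arbitrary networks. The proof is a computation, which we postpone to Section \ref{sec:app}.

\section{Paired graphs and the exchange property}\label{sec:pairs}

\begin{definition}
A \textbf{paired graph} is an acyclic directed graph $D$ together with $M$ ordered \textbf{pairs} of vertices $(u_c,v_c)$, $c\in[M]$. Pairs may repeat, and $u_c=v_c$ is allowed.

A \textbf{configuration} consists of a function $f:E(D)\to\Z_{\geq0}$ and a \textbf{state} $(a_c,b_c)\in\{0,1\}^2$ for each pair, such that at every vertex $v$
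\begin{equation}\label{cons}
\sum_{e\text{ into }v}f_e+\sum_{c:\,v_c=v}b_c=\sum_{e\text{ out of }v}f_e+\sum_{c:\,u_c=v}a_c.
\end{equation}
A pair is \textbf{odd} if $a_c\neq b_c$. We write $O(x)$ for the set of odd pairs of a configuration $x$, and we call $\ell(x)=|O(x)|/2$ the \textbf{level} of $x$.
\end{definition}

Thus the pair $c$ absorbs $a_c$ units at $u_c$ and supplies $b_c$ units at $v_c$. Summing \eqref{cons} over all vertices gives $\sum a_c=\sum b_c$. So a configuration of level $k$ has exactly $k$ pairs in state $10$ and $k$ pairs in state $01$. Since $D$ is acyclic, there are finitely many configurations.

Choose a weight $\lambda_c^{ab}\geq0$ for each state of each pair. The weight of a configuration is $\prod_c\lambda_c^{a_cb_c}$. Let $Z_k$ be the total weight of the configurations of level $k$. Equivalently,
\begin{equation}\label{gen}
\sum_kZ_k\xi^k=\CT\ K_D(w)\prod_{c=1}^M\Big(\lambda_c^{00}+\frac{\lambda_c^{10}}{w_{u_c}}+\xi\lambda_c^{01}w_{v_c}+\lambda_c^{11}\frac{w_{v_c}}{w_{u_c}}\Big).
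\end{equation}

\begin{theorem}\label{engine}
For every paired graph with $M$ pairs and all nonnegative weights, the sequence $(Z_k)$ is $M$-Newton.
\end{theorem}

The proof occupies this section and the next. We encode a configuration as an integer vector whose coordinates are the numbers $f_e$ and, for each pair, the indicators of its four states. The set $X$ of configurations is then the set of nonnegative integer solutions of a linear system. The system consists of \eqref{cons} and of the equations saying that the four indicators of each pair sum to $1$. If $u_c=v_c$, it has a minor equal to $\pm2$.

Let $o_c(x)$ be the sum of the indicators of the states $01$ and $10$ of the pair $c$. Both $o_c$ and $\ell=\frac12\sum_co_c$ are linear functions, and we apply them to arbitrary vectors.

\begin{lemma}[Exchange property]\label{exchange}
Let $x,y\in X$ with $\ell(x)<\ell(y)$. There is $z\in X$ with $\ell(z)=\ell(x)+1$ such that each coordinate of $z$ lies weakly between the corresponding coordinates of $x$ and $y$.
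\end{lemma}

\begin{proof}
Add a vertex $*$ to $D$. For each pair $c$, add edges $(u_c,*)$ and $(*,v_c)$ carrying the amounts $a_c$ and $b_c$. By \eqref{cons}, both $x$ and $y$ become integer circulations.

Decompose the circulation $y-x$ into unit flows around simple cycles, so that an edge is traversed forwards only if $y-x$ is positive on it, and backwards only if $y-x$ is negative on it. A new edge on which $x$ and $y$ differ lies in exactly one of these cycles. A cycle through $*$ contains exactly two new edges.

Form a multigraph $\Gamma$ whose vertices are the pairs with different states in $x$ and $y$. Each cycle through $*$ gives an edge of $\Gamma$, possibly a loop, joining the pairs that own its two new edges. The degree of $c$ in $\Gamma$ is the number of bits in which its two states differ. If this degree is $2$, then $o_c(x)=o_c(y)$. If it is $1$, then $o_c(y)-o_c(x)=\pm1$.

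Every component of $\Gamma$ is a cycle or a path, so the sum of $o_c(y)-o_c(x)$ over a component is $-2$, $0$ or $2$. The sum over all components is positive. Hence some component has sum $2$.

Add to the circulation $x$ the cycles corresponding to the edges of this component. The pairs in the component acquire their states in $y$, the other pairs keep their states in $x$, and each $f_e$ stays between its values in $x$ and $y$. The result is the required configuration.
\end{proof}

\section{Doubling and Newton's inequalities}\label{sec:double}

We group ordered couples of configurations according to their sum.

\begin{definition}
A \textbf{cell} is a nonempty set $Y=X\cap B$, where $B$ is a product of closed intervals in the nonnegative orthant. We write $N_j(Y)$ for the number of elements of $Y$ of level $j$. For $\tau\in Y+Y$, put
\[
Y_\tau=Y\cap(\tau-Y),\qquad m(\tau)=\tfrac12\,\#\{c:o_c(\tau)=1\}.
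\]
\end{definition}

The set $X$ is a cell. If $Y=X\cap B$ is a cell and $\tau\in Y+Y$, then $Y_\tau$ is also a cell. Indeed, for $x\in Y$ the vector $\tau-x$ is an integer solution of the linear system, so it lies in $Y$ exactly when it lies in $B$. Hence $Y_\tau=X\cap B\cap(\tau-B)$.

Note that $Y_\tau=\tau-Y_\tau$, and that the map $x\mapsto(x,\tau-x)$ identifies $Y_\tau$ with the set of couples in $Y\times Y$ of sum $\tau$. For $x,y\in X$ we have
\[
m(x+y)=\tfrac12\,|O(x)\,\triangle\, O(y)|.
\]

\begin{lemma}\label{double}
Let $k$ be an integer. If $Y$ is a cell with $Y=\sigma-Y$ and $\ell(\sigma)=2k$, then
\[
\big(m(\sigma)+2\big)N_{k+1}(Y)\leq m(\sigma)N_k(Y).
\]
\end{lemma}

\begin{proof}
We use induction on $|Y|$. Put $m=m(\sigma)$, $r=N_k(Y)$ and $p=N_{k+1}(Y)$. We may assume $p>0$. The symmetry $x\mapsto\sigma-x$ gives $N_{k-1}(Y)=p$. Lemma \ref{exchange} then gives $r>0$, because a box containing $x$ and $y$ also contains $z$.

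Let $C=\{c:o_c(\sigma)=1\}$, so that $|C|=2m$. For $c\notin C$ the function $o_c$ is constant on $Y$. An element of $Y$ of level $k+j$ therefore has exactly $m+2j$ odd pairs in $C$. Taking $j=1$ shows that $m\geq2$. Set
\[
U=(m+2)p,\qquad V=mr.
\]
We must prove $U\leq V$. Since $p,r\geq1$, we know that $U+V>2m$.

Consider the sum
\[
S=\sum_{\substack{\tau\in Y+Y\\ \ell(\tau)=2k}}\Big(m(\tau)N_k(Y_\tau)-\big(m(\tau)+2\big)N_{k+1}(Y_\tau)\Big).
\]
The term $\tau=\sigma$ equals $V-U$. A nonempty finite set has at most one center of symmetry, so $Y_\tau$ is a proper subset of $Y$ for every $\tau\neq\sigma$. By induction, all these other terms are nonnegative. Thus
\begin{equation}\label{lower}
S\geq V-U.
\end{equation}

On the other hand, $S$ is a sum over couples of elements of $Y$:
\begin{equation}\label{couples}
S=\sum_{\ell(x)=\ell(y)=k}m(x+y)\ -\sum_{\substack{\ell(x)=k+1\\ \ell(y)=k-1}}\big(m(x+y)+2\big).
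\end{equation}
By symmetry, each $c\in C$ is odd in exactly half of the elements of level $k$. So $c$ lies in $O(x)\triangle O(y)$ for half of the couples in the first sum, and that sum equals $mr^2/2$.

Let $\frac12+\varepsilon_c$ be the proportion of the elements of level $k+1$ in which $c\in C$ is odd. By symmetry, the corresponding proportion at level $k-1$ is $\frac12-\varepsilon_c$. So $c$ lies in $O(x)\triangle O(y)$ for a proportion $\frac12+2\varepsilon_c^2$ of the couples in the second sum. Since $\sum_{c\in C}\varepsilon_c=2$, the Cauchy--Schwarz inequality gives $\sum_{c\in C}\varepsilon_c^2\geq2/m$. The second sum in \eqref{couples} is therefore
\[
p^2\Big(\frac m2+\sum_{c\in C}\varepsilon_c^2+2\Big)\geq p^2\,\frac{(m+2)^2}{2m}.
\]

Combining these estimates with \eqref{lower}, we obtain
\[
V-U\ \leq\ S\ \leq\ \frac{V^2-U^2}{2m}=(V-U)\cdot\frac{U+V}{2m}.
\]
The last factor is larger than $1$, so $V-U$ cannot be negative.
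\end{proof}

To deduce Theorem \ref{engine}, we apply Lemma \ref{double} at weights for which the desired inequality is nearly at its worst.

\begin{proof}[Proof of Theorem \ref{engine}]
In Lemma \ref{exchange}, each pair has in $z$ one of its states in $x$ and $y$. So $z$ has positive weight whenever $x$ and $y$ do. This shows that $(Z_k)$ has no internal zeros.

Fix $1\leq k\leq M/2-1$. We may assume $Z_{k-1}Z_{k+1}>0$, and then $Z_k>0$. For $\theta\in\R^M$, multiply $\lambda_c^{01}$ and $\lambda_c^{10}$ by $e^{\theta_c}$. Denote the resulting sums by $Z_j(\theta)$, and put
\[
\varphi(\theta)=\log\frac{Z_{k-1}(\theta)Z_{k+1}(\theta)}{Z_k(\theta)^2}.
\]
The new weights define a probability distribution on each of the levels $k-1$, $k$ and $k+1$. Let $\pi_c^-$, $\pi_c$ and $\pi_c^+$ be the respective probabilities that $c$ is odd. Set
\[
\bar\pi_c=\frac{\pi_c^++\pi_c^-}2,\qquad
\delta_c=\frac{\pi_c^+-\pi_c^-}2,\qquad
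\mu=\sum_c\pi_c(1-\pi_c).
\]
Since $\sum_c\pi_c=2k$ and $\sum_c\delta_c=2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\mu\leq\mu_0:=\frac{2k(M-2k)}{M},\qquad \sum_c\delta_c^2\geq\frac4M.
\end{equation}

For independent random configurations $x,y$ of level $k$, the expectation of $m(x+y)$ is $\mu$. For independent $x,y$ of levels $k+1$ and $k-1$, it is
\[
\sum_c\big(\bar\pi_c-\pi_c^+\pi_c^-\big)=\sum_c\bar\pi_c(1-\bar\pi_c)+\sum_c\delta_c^2.
\]
The product of the weights of $x$ and $y$ depends only on $\sigma=x+y$. Apply Lemma \ref{double} to the cell $X_\sigma$, multiply by this product, and sum over all $\sigma\in X+X$ with $\ell(\sigma)=2k$. Using \eqref{cs}, we get
\begin{equation}\label{ratio}
e^{\varphi(\theta)}\Big(\sum_c\bar\pi_c(1-\bar\pi_c)+\frac4M+2\Big)\leq\mu.
\end{equation}
In particular, $\varphi$ is bounded above.

For $\eta>0$, let $\theta_\eta$ be a point at which $\varphi(\theta)-\eta\|\theta\|^2$ attains its maximum. Then
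\[
\varphi(\theta_\eta)\geq\varphi(0),\qquad
\eta\|\theta_\eta\|^2\leq\sup\varphi-\varphi(0),\qquad
\nabla\varphi(\theta_\eta)=2\eta\theta_\eta.
\]
Hence $\nabla\varphi(\theta_\eta)\to0$ as $\eta\to0$. Since $\partial\varphi/\partial\theta_c=2(\bar\pi_c-\pi_c)$, the value $\kappa_\eta$ of $\sum_c|\bar\pi_c-\pi_c|$ at $\theta_\eta$ tends to $0$. At $\theta_\eta$ we have $\sum_c\bar\pi_c(1-\bar\pi_c)\geq\mu-\kappa_\eta$. For small $\eta$, inequalities \eqref{ratio} and \eqref{cs} now give
\[
e^{\varphi(0)}\leq e^{\varphi(\theta_\eta)}
\leq\frac{\mu}{\mu+2+4/M-\kappa_\eta}
\leq\frac{\mu_0}{\mu_0+2+4/M-\kappa_\eta}.
\]
Letting $\eta\to0$, we conclude that
\[
\frac{Z_k^2}{Z_{k-1}Z_{k+1}}\geq1+\frac{2+4/M}{\mu_0}
=1+\frac{M+2}{k(M-2k)}
=\Big(1+\frac1k\Big)\Big(1+\frac2{M-2k}\Big).\qedhere
\]
\end{proof}

\section{The $\gamma$-vectors of Gorenstein flow polytopes}\label{sec:gor}

\begin{theorem}\label{main}
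Let $H$ be a network such that $\F_H$ is Gorenstein, and let $M$ be the degree of $h^*_H$. Then the $\gamma$-vector of $\F_H$ is $M$-Newton. In particular, it is log-concave and unimodal.
\end{theorem}

Before proving Theorem \ref{main}, we reduce to balanced networks. The link between balance and the Gorenstein property is known, see \cite{vB}, and we include the short argument.

\begin{lemma}\label{balanced}
If $\F_H$ is Gorenstein, then it is integrally equivalent to the flow polytope of a balanced network.
\end{lemma}

\begin{proof}
If an inner vertex has only one incoming edge, or only one outgoing edge, then the flow on that edge is determined by the others. Contracting the edge gives a network with an integrally equivalent flow polytope. So we may assume that $\ind(v),\outd(v)\geq2$ at every inner vertex. We may also assume that there is an inner vertex, since otherwise $H$ is balanced.

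Deleting any edge $e$ now leaves a network on the same vertices, so $f_e=0$ defines a facet of the cone of flows. The functional $f_e$ takes the value $1$ on a path from $s$ to $t$ through $e$, so it measures the lattice distance to this facet. The Gorenstein condition therefore says that the constant function $1$ is a flow. This means that $H$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{balanced} we may assume that $H$ is balanced. Put $m_v=\ind(v)-1=\outd(v)-1$. Proposition \ref{ct} with $F=1$ gives
\[
h^*_H(q)=\CT\ K_{H^\circ}(w)\prod_{v=1}^n\big((1+q)+w_v^{-1}+qw_v\big)^{m_v}.
\]
Make $H^\circ$ into a paired graph by taking $m_v$ copies of the pair $(v,v)$ for each $v$. Let $M'=\sum_vm_v$, and use the weights
\[
\lambda^{00}=\lambda^{10}=\lambda^{01}=1,\qquad\lambda^{11}=0.
\]
A configuration of level $k$ with nonzero weight has $k$ pairs in state $01$ and $M'-2k$ pairs in state $00$. Comparing with \eqref{gen}, we find
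\[
h^*_H(q)=\sum_kZ_k\,q^k(1+q)^{M'-2k}.
\]
Here $Z_0=1$, so $M'=M$ and $\gamma_k=Z_k$. Theorem \ref{engine} completes the proof.
\end{proof}

The constant in \eqref{newton} is optimal for every even $M$. Take $M/2$ inner vertices, each with three edges from $s$, three edges to $t$ and no other edges. Then $\sum_k\gamma_k\xi^k=(1+2\xi)^{M/2}$, and equality holds for all $k$.

\begin{corollary}\label{monomial}
Let $G$ be a graph on $[n]$ in which every vertex with both incoming and outgoing edges has equally many of each. Then the shifted reduced form $Q_G(q-1)$ is palindromic. If $M$ is its degree, then its $\gamma$-vector is $M$-Newton.
\end{corollary}

\begin{proof}
In $\widetilde G$, contract into $s$ the vertices that have no incoming edge in $G$. Then contract into $t$ the remaining vertices that have no outgoing edge in $G$. The result is a balanced network with an integrally equivalent flow polytope. Now use \eqref{mes} and the proof of Theorem \ref{main}.
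\end{proof}

For example, if $G$ is the path on $M+2$ vertices, then the configurations of level $k$ with nonzero weight are the Motzkin paths of length $M$ with $k$ up steps. We recover the $\gamma$-vector $\gamma_k=\binom M{2k}\frac1{k+1}\binom{2k}k$ of the Narayana polynomial.

\section{Reduced forms of centered monomials}\label{sec:alg}

In terms of $y_{ij}=2x_{ij}+\beta$, relation \eqref{rel} reads $y_{ij}y_{jk}+\beta^2=y_{ik}(y_{ij}+y_{jk})$. We call products of the $y_{ij}$ \textbf{centered monomials}. For them, no assumption on the graph is needed.

\begin{theorem}\label{centered}
Let $G$ be any loopless graph on $[n]$ with $M$ edges. Let $\widehat Q_G(\beta)$ be a reduced form of $\prod_{(i,j)\in E(G)}(2x_{ij}+\beta)$ evaluated at $x_{ij}=1$. Then
\[
\widehat Q_G(q-1)=\sum_k4^kC_k\,q^k(1+q)^{M-2k},
\]
where $(C_k)$ is an $M$-Newton sequence of integers.
\end{theorem}

\begin{proof}
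For $i<j$, and with $z_v=q(1+w_v)/(1+qw_v)$, put
\[
r_{ij}=\frac{(1+w_i^{-1})(1+qw_j)}{1-w_j/w_i}=\frac{1-q}{1-z_j/z_i}.
\]
The identity
\[
\frac1{(1-A)(1-B)}=\frac1{1-AB}\Big(\frac1{1-A}+\frac1{1-B}-1\Big)
\]
shows that the $r_{ij}$ satisfy \eqref{rel} with $\beta=q-1$.

Substitute $x_{ij}=r_{ij}$ in a monomial that is not divisible by any $x_{ij}x_{jk}$. Each $w_v$ then occurs only with nonnegative exponents or only with nonpositive exponents, so the constant term is $1$. Hence every reduced form gives
\[
\widehat Q_G(q-1)=\CT\prod_{(i,j)\in E(G)}(2r_{ij}+q-1)
=\CT\ K_G(w)\prod_{(i,j)\in E(G)}\Big((1+q)\Big(1+\frac{w_j}{w_i}\Big)+\frac2{w_i}+2qw_j\Big).
\]
Make $G$ into a paired graph with one pair $(i,j)$ for each edge $(i,j)$. By \eqref{gen}, the stated expansion holds with $C_k$ equal to the number of configurations of level $k$. Apply Theorem \ref{engine} with all weights equal to $1$.
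\end{proof}

\section{Descents and peaks of planar posets}\label{sec:peak}

Let $P$ be a naturally labeled poset on $[N]$, $N\geq1$, so that $p<_Pp'$ implies $p<p'$. Write a linear extension as a word $\pi_1\cdots\pi_N$. Let $\des(\pi)$ be the number of $i$ with $\pi_i>\pi_{i+1}$, and let $\pk(\pi)$ be the number of $i$ with $1<i<N$ and $\pi_{i-1}<\pi_i>\pi_{i+1}$.

\begin{definition}
The poset $P$ is \textbf{strongly planar} if the Hasse diagram of $\widehat P=P\cup\{\hat0,\hat1\}$ can be drawn in the plane with all edges going upwards and without crossings.
\end{definition}

Cell posets of skew shapes are examples. We use the following planar duality, see \cite[Section 3]{MMS}. Split the outer face of such a drawing into a left region $s$ and a right region $t$. Take the regions as vertices, and cross each edge of the diagram by an edge directed from left to right. This gives a network $H_P$. Taking differences along the edges of the diagram is a bijection from the order-preserving maps $g:\widehat P\to\Z$ with $g(\hat0)=0$ to the integer flows on $H_P$, and the value of the flow is $g(\hat1)$. By the theory of $P$-partitions \cite[Section 3.15]{Sta2}, it follows that $h^*_{H_P}(q)=\sum_\pi q^{\des(\pi)}$.

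Each bounded region $v$ lies between two upward paths with the same endpoints. The left path has $\ind(v)$ edges and the right path has $\outd(v)$ edges. So $H_P$ is balanced when $P$ is graded, and Theorem \ref{main} gives the following.

\begin{corollary}\label{graded}
Let $P$ be graded and strongly planar, and let $M$ be the degree of $\sum_\pi q^{\des(\pi)}$. Then the $\gamma$-vector of this polynomial is $M$-Newton.
\end{corollary}

For arbitrary graded posets, nonnegativity of this $\gamma$-vector is a theorem of Br\"and\'en \cite{Bra}.

The next theorem does not require a grading. Stembridge conjectured in \cite{Ste1} that the peak polynomial $\sum_\pi\xi^{\pk(\pi)}$ of every labeled poset is real-rooted, and he disproved this in \cite{Ste2}. For strongly planar posets we obtain the inequalities \eqref{newton} directly.

\begin{theorem}\label{peaks}
Let $P$ be a naturally labeled strongly planar poset with $N$ elements. For every real $\alpha>0$, the sequence
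\[
A_k=\sum_{\pi:\ \pk(\pi)=k}\alpha^{\des(\pi)},
\]
where $\pi$ runs over the linear extensions of $P$, is $(N-1)$-Newton. In particular, the peak polynomial of $P$ is log-concave and unimodal.
\end{theorem}

\begin{proof}
For $S\subseteq P$, consider the order-preserving maps $g:\widehat P\to\Z$ with $g(\hat0)=0$ that increase strictly along every cover $p\lessdot p'$ with $p=\hat0$ or $p'\in S$. Let $E_S(q)=\sum_gq^{g(\hat1)}$. These maps are a form of Stembridge's enriched $P$-partitions \cite{Ste1}. We compute
\[
W(q,y)=(1-q)^{N+1}\sum_{S\subseteq P}y^{|S|}E_S(q)
\]
in two ways.

\smallskip
\emph{Computation by linear extensions.}
Label $\hat0$ by $N+1$ and $\hat1$ by $N+2$. Label $p\in P$ by $-p$ if $p\in S$, and by $p$ otherwise. The covers on which $g$ must increase strictly are exactly those along which the label decreases. By the fundamental lemma on $P$-partitions \cite[Section 3.15]{Sta2}, the polynomial $(1-q)^{N+1}E_S(q)$ enumerates the words $\hat0\,\pi_1\cdots\pi_N\,\hat1$ by descents of the labels.

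The first step of such a word is always a descent, and the last step never is. A step with $\pi_i<\pi_{i+1}$ is a descent of the labels exactly when $\pi_{i+1}\in S$. A step with $\pi_i>\pi_{i+1}$ is one exactly when $\pi_i\notin S$.

Put $\pi_0=\pi_{N+1}=\infty$. The sum over $S$ then factors over the letters of $\pi$. A peak contributes $q(1+y)$, a valley $1+y$, a double ascent $1+qy$, and a double descent $q+y$. There is one more valley than there are peaks. Writing $\dd(\pi)$ for the number of double descents, we obtain
\begin{equation}\label{first}
W=q(1+y)\sum_\pi\big(q(1+y)^2\big)^{\pk(\pi)}(q+y)^{\dd(\pi)}(1+qy)^{N-1-2\pk(\pi)-\dd(\pi)}.
\end{equation}

\smallskip
\emph{Computation by flows.}
Let $H=H_P$. Euler's formula gives $|E(H)|-n=N+1$. For $p\in P$, let $L(p)$ and $R(p)$ be the regions immediately to the left and to the right of $p$.

The edges of $H$ that cross the lower covers of $p$ form a directed path from $L(p)$ to $R(p)$. Strictness on these covers thus corresponds to the factor $z_{R(p)}/z_{L(p)}$. In the same way, strictness on the covers of $\hat0$ corresponds to the factor $z_t/z_s=q$. If $P$ has $\nu$ minimal elements, then $W$ is the left side of Proposition \ref{ct} for
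\[
F=q(1+y)^\nu\prod_{p\text{ not minimal}}\Big(1+y\,\frac{z_{R(p)}}{z_{L(p)}}\Big).
\]

A bounded region $v$ equals $L(p)$ for $\outd(v)-1$ elements $p$, and it equals $R(p)$ for $\ind(v)-1$ elements $p$. With the convention $w_s^{-1}=w_t=0$, we therefore have
\[
\Phi=F\prod_{p\in P}(1+w_{L(p)}^{-1})(1+qw_{R(p)}).
\]
Under the same convention, $z_v/z_u=(q+w_u^{-1})(1+w_v)\big/\big((1+w_u^{-1})(1+qw_v)\big)$ for $u\neq t$ and $v\neq s$. So a nonminimal element $p$ contributes the factor $T(L(p),R(p))$ to $\Phi$, where
\[
T(u,v)=(1+qy)+(1+y)w_u^{-1}+q(1+y)w_v+(q+y)w_vw_u^{-1}.
\]

List the minimal elements $p_1,\dots,p_\nu$ in the left to right order of their edges from $\hat0$. Then $L(p_1)=s$ and $R(p_\nu)=t$, while for $i<\nu$ the region $R(p_i)=L(p_{i+1})$ is bounded. Since $T(v,v)=(1+y)(1+w_v^{-1})(1+qw_v)$, we get
\[
\Phi=q(1+y)\prod_{i<\nu}T\big(R(p_i),R(p_i)\big)\prod_{p\text{ not minimal}}T\big(L(p),R(p)\big).
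\]
This is a Laurent polynomial, so Proposition \ref{ct} applies.

Let $D$ consist of $H^\circ$ and the two isolated vertices $s$ and $t$. Take as pairs the $N-1$ arguments of $T$ in the last formula. The vertex $s$ occurs only as the first member of a pair, and $t$ only as the second. Hence \eqref{cons} forces the corresponding bits to vanish, in agreement with our convention. Let $C_{k,j}$ be the number of configurations of level $k$ with exactly $j$ pairs in state $11$. By \eqref{gen},
\begin{equation}\label{second}
W=q(1+y)\sum_{k,j}C_{k,j}\big(q(1+y)^2\big)^k(q+y)^j(1+qy)^{N-1-2k-j}.
\end{equation}

\smallskip
\emph{Comparison.}
The functions $q(1+y)^2/(1+qy)^2$ and $(q+y)/(1+qy)$ are algebraically independent, since their Jacobian at $q=y=0$ is nonzero. So \eqref{first} and \eqref{second} show that $C_{k,j}$ is the number of linear extensions with $\pk=k$ and $\dd=j$. Finally, $\des=\pk+\dd$. Therefore $A_k=Z_k$ for the weights $\lambda^{00}=\lambda^{10}=1$ and $\lambda^{01}=\lambda^{11}=\alpha$, and Theorem \ref{engine} applies.
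\end{proof}

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Proposition \ref{ct}]
The constant term on the left is
\begin{equation}\label{integral}
\frac1{(2\pi\sqrt{-1})^n}\oint F(z)K_H(z)\prod_{v=1}^n\frac{dz_v}{z_v},
\end{equation}
taken over circles centered at $0$ with $q<|z_n|<\dots<|z_1|<1$. The integrand is holomorphic wherever the $z_v$ are distinct and different from $0$, $q$ and $1$.

Choose radii $1<\rho_n<\dots<\rho_1<1/q$. The map $w\mapsto q(1+w)/(1+qw)$ sends $-1$, $0$ and $\infty$ to $0$, $q$ and $1$, and its pole is $-1/q$. It therefore maps the discs $|w|\leq\rho_v$ to strictly nested discs, symmetric about the real axis, which contain $0$ and $q$ in their interiors and do not contain $1$.

The discs bounded by the original circles have the same properties. Moving the endpoints of the real diameters linearly deforms one family into the other and preserves these properties. So we may evaluate \eqref{integral} over the images of the circles $|w_v|=\rho_v$.

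For inner vertices $i<j$, the substitution gives
\begin{gather*}
\frac1{1-z_j/z_i}=\frac{(1+w_i^{-1})(1+qw_j)}{(1-q)(1-w_j/w_i)},\qquad
\frac1{1-z_j/z_s}=\frac{1+qw_j}{1-q},\\
\frac1{1-z_t/z_i}=\frac{1+w_i^{-1}}{1-q},\qquad
\frac1{1-z_t/z_s}=\frac1{1-q}.
\end{gather*}
For the differentials, it gives
\[
\frac{dz_v}{z_v}=\frac{1-q}{(1+w_v^{-1})(1+qw_v)}\cdot\frac{dw_v}{w_v}.
\]
Multiplying these formulas turns \eqref{integral} into
\[
\frac{(1-q)^{n-|E(H)|}}{(2\pi\sqrt{-1})^n}\oint\Phi(w)K_{H^\circ}(w)\prod_{v=1}^n\frac{dw_v}{w_v}.
\]
The geometric series defining $K_{H^\circ}$ converge on the circles $|w_v|=\rho_v$. So this expression equals $(1-q)^{n-|E(H)|}\CT(\Phi K_{H^\circ})$, as required.
\end{proof}

\end{document}
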